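\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\sjj}{\sum_{J\in\jj}}
\newcommand{\stT}{\sup_{0\le t\le T}}
\newcommand{\nm}[1]{\|#1\|_\mu}
\newcommand{\ns}[1]{\|#1\|_*}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nobreak\smallskip}

\begin{document}

\title{A short proof of the central limit approximation for Markov
population processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models of metapopulations and of parasitic infection lead to Markov population
processes having infinitely many types. Barbour and Luczak showed that the
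fluctuations of such a process about its deterministic limit can be coupled to a
diffusion, with an error in a weighted $\ell_1$ norm that decays like a power of
the population size. We give a short proof of their theorem, based on a single
moment inequality for a Poisson process embedded in a Brownian motion. The proof
does without the Koml\'os--Major--Tusn\'ady construction, without truncating the
set of transitions, and without a previously established law of large numbers.
It attains the limiting values of the exponents in the theorem, and it still gives
a polynomial rate when the order of the moment condition on the rates is halved.
\end{abstract}

\section{Introduction}\label{intro}

A species whose habitat is broken into many patches is commonly modelled as a
metapopulation (Levins 1969). In the model of Arrigoni (2003), each of $N$ patches
carries a birth and death process, is occasionally emptied by a catastrophe, and
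sends migrants to patches chosen at random. Since the patches are interchangeable,
it suffices to record, for each $j$, how many of them have $j$ inhabitants. The
result is a Markov population process with infinitely many types, whose rates grow
with the type. The same happens when hosts are classified by their parasite loads.

When there are finitely many types, the law of large numbers and the central limit
theorem are due to Kurtz (1970, 1971), and rates of convergence were studied by
Barbour (1974). Kurtz (1978) obtained pathwise approximations by expressing the
process in terms of time changed Poisson processes, to which he applied the coupling
of Koml\'os, Major \& Tusn\'ady (1975) [KMT]; Prodhomme (2020) carries this method to
long time intervals. For countably many types, general laws of large numbers were
proved by Eibeck \& Wagner (2003) and, with error bounds, by Barbour \& Luczak (2008)
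and Barbour \& Luczak (2012a) [BL1]. The corresponding central limit approximation is
Theorem~6.1 of Barbour \& Luczak (2012b) [BL2]. Theirs is the only proof of it that
we know, and our purpose is to give a simpler one.

The setting is that of [BL2]. For each $N\ge1$, $X^N$ is a Markov chain on the set
$\mathcal X_+$ of finitely supported sequences $(X^j,\,j\ge0)$ of non-negative
integers. It starts from a fixed state, and makes the transitions
\begin{equation}\label{rates}
  X\ \to\ X+J\quad\text{at rate}\quad N\alpha_J(N^{-1}X),\qquad J\in\jj.
\end{equation}
The elements of $\jj$ are non-zero integer sequences with $\sum_j|J^j|\le J_*<\infty$.
The total rate out of each state is finite, and jumps that would leave
$\mathcal X_+$ have rate zero. The drift is assumed to take the form
\begin{equation}\label{drift}
  \sjj J\alpha_J(\xi)\ =\ A\xi+F(\xi),
\end{equation}
where $A$ is a matrix with an associated semigroup $R$, and $F$ is locally Lipschitz
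in a weighted $\ell_1$ norm $\nm{\cdot}$. The deterministic approximation to
$x^N:=N^{-1}X^N$ is the solution $x$ of
\begin{equation}\label{x-eqn}
  x_t\ =\ R(t)x_0+\int_0^tR(t-s)F(x_s)\,ds,
\end{equation}
and we are interested in the fluctuations $U^N:=N^{1/2}(x^N-x)$.

The theorem of [BL2] provides a coupling of $U^N$ with a diffusion $Y$ under which
\[
  \stT\nm{U^N_t-Y_t}\ =\ O(N^{-b_1})
\]
with probability $1-O(N^{-b_2})$. Any $b_1<b_1(\zeta)$ and $b_2<b_2(\zeta)$ are
allowed, for explicit functions of a parameter $\zeta$ that trades one exponent
against the other. We prove this as Theorem~\ref{main}, in which $b_1=b_1(\zeta)$ and
$b_2=b_2(\zeta)$ are allowed as well. From [BL1] we use only the construction of the
semigroup and an {\it a priori\/} moment bound, and no result of [BL2] enters the proof.

\subsection*{Basic approach}

Let $P_J$, $J\in\jj$, be independent Poisson processes of unit rate. Following Kurtz
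(1978), we construct $X^N$ from one jump to the next by solving
\begin{equation}\label{time-change}
  X^N_t\ =\ X^N_0+\sjj JP_J(NA^N_J(t)),\qquad A^N_J(t):=\int_0^t\alpha_J(x^N_s)\,ds.
\end{equation}
At each jump, the residual waiting times of the $P_J$ are independent standard
exponentials, so that the solution has the rates (\ref{rates}); see also Ethier \&
Kurtz (1986, Section~6.4). The noise driving $U^N$ is then
\begin{equation}\label{M-def}
  M^N_t:=\sjj JZ^N_J(A^N_J(t)),\qquad Z^N_J(s):=N^{-1/2}\{P_J(Ns)-Ns\}.
\end{equation}
Indeed, if we write
\begin{equation}\label{tilde}
  \widetilde z_t:=z_t+\int_0^tR(t-s)Az_s\,ds
\end{equation}
for any sufficiently regular path $z$, then Lemma~\ref{linear} shows that
\begin{equation}\label{U-eqn}
  U^N_t\ =\ R(t)U^N_0+\int_0^tR(t-s)N^{1/2}\{F(x^N_s)-F(x_s)\}\,ds+\widetilde M^N_t.
\end{equation}
The limiting noise is built from independent standard Brownian motions $W_J$, as
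\begin{equation}\label{W-def}
  W_t:=\sjj JW_J(A_J(t)),\qquad A_J(t):=\int_0^t\alpha_J(x_s)\,ds,
\end{equation}
and the diffusion $Y$ is defined by the linear equation
\begin{equation}\label{Y-eqn}
  Y_t\ =\ R(t)Y_0+\int_0^tR(t-s)DF(x_s)Y_s\,ds+\widetilde W_t.
\end{equation}
This framework is taken from [BL1] and [BL2], as is the concluding comparison of
(\ref{U-eqn}) with (\ref{Y-eqn}) by means of Taylor's theorem and Gronwall's inequality.

The substance of the proof lies in comparing $M^N$ with $W$. In [BL2], the clocks
$A^N_J$ are controlled by the main theorem of [BL1], and the jumps are divided
according to whether they involve types of size greater than $N^\zeta$. Four sums
are then estimated, each in its own way: the Poisson and the Brownian contributions
of the large types, the error in the KMT coupling, and the effect of changing the
clocks. Further arguments show that $W$ and $\widetilde W$ exist.

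We replace all of this by one estimate. Because the clocks $A_J^N$ and $A_J$ differ by
about $N^{-1/2}$, the comparison incurs an error of about $N^{-1/4}$ however well
$Z^N_J$ and $W_J$ are coupled. That accuracy is already given by Skorokhod's
embedding, as has been known since Strassen (1967) and Rosenkrantz (1967). In
Section~\ref{coupling}, we use the embedding to bound the $q$-th moment of the
largest value of $|Z^N_J(s)-W_J(t)|$ over pairs of nearby times. The bound is
\emph{proportional to the length of time for which the clocks run, however short
this is}. Rare transitions therefore need no separate treatment, and Minkowski's
inequality sums the bounds over all $J$ at once. The resulting estimate is used
twice. With no restriction on $|s-t|$, it gives a crude law of large numbers and the
existence of $Y$ (Section~\ref{crude}). With $|s-t|$ restricted as that law of large
numbers permits, it gives the theorem (Section~\ref{final}).

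\section{Assumptions and preliminaries}\label{assumptions}

All the conditions below are among those of [BL2, Section~2], except for
(\ref{r0}), which is implied by the hypothesis of their theorem. Each type $j$ has a
size $\nu(j)\ge1$, with $\nu(j)\to\infty$ as $j\to\infty$, and each jump has size
$\nu(J):=\max\{\nu(j)\colon J^j\ne0\}$. We assume that the number of jumps of size at
most $m$ is $O(m^{\beta_2})$, for some $\beta_2>0$. Summing over dyadic ranges of
sizes then gives
\begin{equation}\label{nu-sum}
  \sjj\nu(J)^{-s}<\infty\qquad\text{for all }s>\beta_2.
\end{equation}
The exponents $\beta_3,\beta_4,\beta_5$ introduced below are non-negative, as they
are implicitly in [BL2]. The letter $C$ stands for non-random constants that may
depend on the model, on $T$ and on fixed exponents, but not on $N$, $J$ or $t$; the
same applies to the constants implied by the $O$-notation.

\head{Moment assumptions}

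Write $S_r(z):=\sum_jz^j\nu(j)^r$ for finitely supported $z$. We require that, for some
$r^{(1)}_{\max},r^{(2)}_{\max}\ge1$ and $k_{rl}\ge0$, and for all $\xi=N^{-1}X$ with
$X\in\mathcal X_+$,
\begin{align*}
 \sjj\alpha_J(\xi)|S_r(J)|&<\infty, &&r\in[0,r^{(1)}_{\max}];\\
 \sjj\alpha_J(\xi)S_r(J)&\le\{k_{r1}+k_{r2}S_0(\xi)\}S_r(\xi)+k_{r4},
       &&r\in\{0,1\}\cup[2,r^{(1)}_{\max}];\\
 \sjj\alpha_J(\xi)S_r(J)^2&\le k_{r3}S_{p(r)}(\xi)+k_{r5},
       &&r\in\{0\}\cup[1,r^{(2)}_{\max}].
\end{align*}
Here $k_{02}=k_{12}=0$, $p(0)=1$ and $1\le p(r)\le r^{(1)}_{\max}$. These conditions
are used only through Proposition~\ref{apriori}.

\head{Semigroup assumptions}

The matrix $A$ has non-negative entries off the diagonal, and there are weights
$\mu(j)\ge1$ and a constant $w\ge0$ such that
\begin{equation}\label{A-assn}
  A^T\mu\le w\mu,\qquad\mu(j)\le\nu(j)^{\beta_3},\qquad|A_{jj}|\le\nu(j)^{\beta_4}.
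\end{equation}
Put $\beta:=\beta_3+\beta_4$, and let $\ell_\mu\supset\ell_*$ be the Banach spaces of
real sequences with the norms
\[
  \nm z:=\sum_j\mu(j)|z^j|,\qquad\ns z:=\sum_j\nu(j)^\beta|z^j|.
\]
Note that $\nm z\le\ns z$, and that $\ns J\le J_*\nu(J)^\beta$ for $J\in\jj$. The
semigroup $R$ is the minimal one associated with $A$, and we need only the following
facts about it.

\begin{proposition}[{[BL1, Theorem 3.1]}]\label{semigroup}
The semigroup $R$ is strongly continuous on $\ell_\mu$, it satisfies
$\nm{R(t)z}\le e^{wt}\nm z$, and $R'(t)=R(t)A$ entry by entry.
\end{proposition}

The function $F$ maps the non-negative elements of $\ell_\mu$ into $\ell_\mu$, and is
Lipschitz on bounded sets. We fix $T>0$ such that (\ref{x-eqn}) has a continuous
non-negative solution $x\colon[0,T]\to\ell_\mu$.

\head{Transition rate assumptions}

For some $r_0$ satisfying
\begin{equation}\label{r0}
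  r_0>2\kappa,\qquad\text{where}\quad\kappa:=\beta_2+\beta_3+\beta_4+\beta_5/2,
\end{equation}
and for some $1\le r_1\le r^{(2)}_{\max}$, $k_1,k_2>0$ and $k_3\ge1$, we assume that
\begin{equation}\label{rate-assn}
  \sjj\alpha_J(\xi)\sum_j|J^j|\nu(j)^{r_0}\ \le\ \{k_1S_{r_1}(\xi)+k_2\}^{k_3}
\end{equation}
for all $\xi=N^{-1}X$. The initial states are to satisfy
\begin{equation}\label{ic}
  S_{r_1}(x^N_0)+S_{p(r_1)}(x^N_0)=O(1),\qquad\nm{U^N_0}=O(\sqrt{\log N}).
\end{equation}

\head{Smoothness assumptions}

For some $\delta>0$, consider the tube of non-negative $\xi$ such that
$\nm{\xi-x_t}\le\delta$ for some $t\le T$. On the tube, $F$ has second order partial
derivatives (one-sided where a coordinate vanishes), and
\begin{equation}\label{C2}
  |D_{kl}F^j(\xi)|\le v_{jkl},\qquad\text{where}\quad
  \sum_j\mu(j)v_{jkl}\le K_{F2}\,\mu(k)\mu(l).
\end{equation}
Furthermore, for $\xi$ and $\xi'$ in the tube,
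\begin{equation}\label{alpha-lip}
  |\alpha_J(\xi)-\alpha_J(\xi')|\ \le\ K_\alpha\nu(J)^{\beta_5}\nm{\xi-\xi'}.
\end{equation}

\head{Preliminary conclusions}

The second result that we quote is obtained by applying the inequalities of Doob and
Gronwall to the moments $S_r(x^N_t)$.

\begin{proposition}[{[BL1, Lemma 2.2 and Corollary 2.5]}]\label{apriori}
Under the moment assumptions, $X^N$ is non-explosive. If (\ref{rate-assn}) and the
first part of (\ref{ic}) also hold, then there is a constant $C_1$ such that, with
probability $1-O(N^{-1})$,
\begin{equation}\label{apriori-event}
  \stT\sjj\alpha_J(x^N_t)\sum_j|J^j|\nu(j)^{r_0}\ \le\ C_1.
\end{equation}
\end{proposition}

Set $L:=\max\{1,C_1T\}$ and $L_J:=L\nu(J)^{-r_0}$. All that we retain from
(\ref{apriori-event}) is that
\begin{equation}\label{clock}
  \stT\alpha_J(x^N_t)\le C_1\nu(J)^{-r_0}\quad\text{and}\quad A^N_J(T)\le L_J,
  \qquad J\in\jj.
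\end{equation}

The next two lemmas contain routine facts that are also used in [BL1] and [BL2]. We
prove them for completeness.

\begin{lemma}\label{linear}
For any bounded measurable path $z\colon[0,T]\to\ell_*$, the path $\widetilde z$ in
(\ref{tilde}) is well defined, and $\stT\nm{\widetilde z_t}\le C\stT\ns{z_t}$.
Moreover, (\ref{U-eqn}) holds almost surely.
\end{lemma}

\begin{proof}
By (\ref{A-assn}),
$\sum_i\mu(i)|A_{ij}|\le(w+2|A_{jj}|)\mu(j)\le(w+2)\nu(j)^\beta$. Thus $A$ is bounded
from $\ell_*$ to $\ell_\mu$, which gives the first assertion. It also shows that the
identity $R(t)y=y+\int_0^tR(s)Ay\,ds$, true for coordinate vectors by
Proposition~\ref{semigroup}, extends to all $y\in\ell_*$.

Now let $z:=x^N-N^{-1/2}M^N$. By (\ref{drift}), (\ref{time-change}) and (\ref{M-def}),
$z_t=x^N_0+\int_0^tf_s\,ds$, where $f_s:=\sum_JJ\alpha_J(x^N_s)=Ax^N_s+F(x^N_s)$. This
series converges absolutely in $\ell_*$ by (\ref{rate-assn}), and $f$ takes only
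finitely many values on $[0,T]$. The identity above and Fubini's theorem give
\[
  \widetilde z_t\ =\ R(t)x^N_0+\int_0^tR(t-s)\{Ax^N_s+F(x^N_s)\}\,ds.
\]
By linearity, the left hand side is also equal to
$x^N_t+\int_0^tR(t-s)Ax^N_s\,ds-N^{-1/2}\widetilde M^N_t$. Cancel the common integral,
subtract (\ref{x-eqn}) and multiply by $N^{1/2}$.
\end{proof}

\begin{lemma}\label{taylor}
The matrices $DF(x_t)$, $t\le T$, are uniformly bounded operators on $\ell_\mu$. If
$x_t+h\ge0$ and $\nm h\le\delta$, then
\[
  \nm{F(x_t+h)-F(x_t)-DF(x_t)h}\ \le\ K_{F2}\nm h^2.
\]
\end{lemma}

\begin{proof}
Since $F$ is Lipschitz on the tube, Fatou's lemma for the difference quotients gives
$\sum_j\mu(j)|D_kF^j(x_t)|\le C\mu(k)$, which is the first assertion. If $h$ is
finitely supported, the box with opposite corners $x_t$ and $x_t+h$ lies in the tube.
Applying the mean value theorem twice, one coordinate at a time, bounds the $j$-th
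component of the remainder by $\sum_{k,l}v_{jkl}|h^k||h^l|$, and (\ref{C2}) gives the
inequality. A general $h$ is the limit in $\ell_\mu$ of its truncations.
\end{proof}

\head{Example}

Arrigoni's model is examined in [BL2, Section~2]. With $\nu(j)=\mu(j)=j+1$, it has
$\beta_2=2$ and $\beta_3=1$, and (\ref{rate-assn}) can be satisfied for every $r_0$.
Logistic growth within the patches gives $\beta_4=2$ and $\beta_5=1$, and hence
$\kappa=11/2$.

\section{Poisson to Brownian motion}\label{coupling}

For the rest of the paper, fix $q$ with $2<q<r_0/\kappa$, and write $c$ for constants
that depend on $q$ alone. Besides Doob's inequality, we use three classical facts.

\begin{itemize}
\item \emph{Rosenthal's (1970) inequality.} If $\xi_1,\ldots,\xi_n$ are independent
copies of a centred random variable $\xi$, then
$\E|\sum_i\xi_i|^q\le c\{n\E|\xi|^q+(n\E\xi^2)^{q/2}\}$.
\item \emph{The Burkholder--Davis--Gundy inequality.} If $B$ is a Brownian motion and
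$H$ is predictable, then $\E|\int_0^\infty H\,dB|^q\le c\,\E(\int_0^\infty H_s^2\,ds)^{q/2}$.
\item \emph{Skorokhod's (1965) embedding.} Let $\xi$ have mean $0$, variance $1$ and
moments of all orders. Then there are a standard Brownian motion $B$ and, in a
filtration for which it is Brownian, stopping times $0=\tau_0\le\tau_1\le\cdots$ with
the following properties. The pairs $(\tau_k-\tau_{k-1},B(\tau_k)-B(\tau_{k-1}))$ are
independent and identically distributed, $B(\tau_1)$ has the law of $\xi$, and
$\tau_1$ has mean $1$ and moments of all orders. See Ob{\l}\'oj (2004,
Proposition~2.1 and Sections 3.1 and 11.1).
\end{itemize}

\begin{lemma}\label{key}
A unit rate Poisson process $P$ and a standard Brownian motion $B$ can be coupled so
that, with $Z(u):=P(u)-u$, the random variables
\[
  D(\lambda,h):=\sup\bigl\{|Z(u)-B(v)|\colon\ 0\le u,v\le\lambda,\ |u-v|\le h\bigr\}
\]
satisfy $\E D(\lambda,h)^q\le c\lambda h^{q/2-1}$ for all $\lambda>0$ and
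$h\ge\max\{1,\sqrt\lambda\}$.
\end{lemma}

\begin{proof}
Apply the embedding with $\xi+1$ Poisson distributed with mean $1$, and put
$P(k):=k+B(\tau_k)$ for $k\in\Zp$. Complete $P$ to a Poisson process by placing
$P(k)-P(k-1)$ independent uniform points in each interval $(k-1,k)$. Then $Z(k)-B(k)$
is the integral of $\mathbf 1\{s\le\tau_k\}-\mathbf 1\{s\le k\}$ with respect to $B$.
The inequalities of Burkholder--Davis--Gundy, Cauchy--Schwarz and Rosenthal thus give
\begin{equation}\label{grid}
  \E|Z(k)-B(k)|^q\ \le\ c\,\E|\tau_k-k|^{q/2}\ \le\ c\{\E|\tau_k-k|^q\}^{1/2}\ \le\ ck^{q/4}.
\end{equation}
We also have, for all $u>0$,
\begin{equation}\label{max}
  \E\sup_{s\le u}|Z(s)|^q+\E\sup_{s\le u}|B(s)|^q\ \le\ c(u+u^{q/2}).
\end{equation}
Indeed, by Doob's inequality it is enough to consider $s=u$. For $B$, use scaling.
For $Z$, apply Rosenthal's inequality to $n$ increments of equal length, and note
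that $n\E|Z(u/n)|^q\to u$ as $n\to\infty$.

Since $\lceil h\rceil\le2h$, we may suppose that $h$ is an integer. If $\lambda\le h$,
the lemma follows from (\ref{max}) alone, because then
$\lambda+\lambda^{q/2}\le2\lambda h^{q/2-1}$. If $\lambda>h$, round $u$ down to a
multiple $k$ of $h$. This shows that $D(\lambda,h)\le\max_kD_k$, where $k$ runs over
the multiples of $h$ in $[0,\lambda]$ and
\[
  D_k:=\sup_{k\le u\le k+h}|Z(u)-Z(k)|+|Z(k)-B(k)|+\sup_{v\ge0,\,|v-k|\le2h}|B(k)-B(v)|.
\]
As $k\le h^2$, (\ref{grid}) and (\ref{max}) give $\E D_k^q\le ch^{q/2}$. There are at
most $2\lambda/h$ values of $k$, and summing over them completes the proof.
\end{proof}

Take independent copies $(P_J,B_J)$, $J\in\jj$, of this coupling. Use the $P_J$ to
construct $X^N$ in (\ref{time-change}), and use $W_J(t):=N^{-1/2}B_J(Nt)$ as the
standard Brownian motions in (\ref{W-def}). Define
\[
  \Delta^N(\e):=\sjj\nu(J)^\beta
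  \sup\bigl\{|Z^N_J(s)-W_J(t)|\colon\ 0\le s,t\le L_J,\ |s-t|\le\e\nu(J)^{\beta_5}\bigr\}.
\]
The $J$-th supremum is a copy of $N^{-1/2}D(NL_J,N\e\nu(J)^{\beta_5})$. If
$\e\ge\sqrt{L/N}$, then Lemma~\ref{key} applies, and bounds its $q$-th moment by
$cL_J\{\e\nu(J)^{\beta_5}\}^{q/2-1}$. By Minkowski's inequality,
\[
  \{\E\Delta^N(\e)^q\}^{1/q}\ \le\ C\e^{1/2-1/q}\sjj\nu(J)^{\beta+\beta_5/2-r_0/q},
\]
and the series converges by (\ref{nu-sum}), since
$r_0/q>\kappa=\beta_2+\beta+\beta_5/2$. Hence, with $C$ not depending on $\e$,
\begin{equation}\label{Delta}
  \E\Delta^N(\e)^q\ \le\ C\e^{q/2-1}\qquad\text{for all }\e\ge\sqrt{L/N}.
\end{equation}

\section{Controlling $U^N$, and the existence of $Y$}\label{crude}

We first use (\ref{Delta}) with $\e=L$. The restriction on $|s-t|$ is then void, so
that we can take $t=0$ or $s=0$, obtaining
\begin{equation}\label{separate}
  \sjj\nu(J)^\beta\sup_{s\le L_J}|Z^N_J(s)|\le\Delta^N(L),\qquad
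  \sjj\nu(J)^\beta\sup_{t\le L_J}|W_J(t)|\le\Delta^N(L).
\end{equation}
Fix $0<a<1/4$, and let $G_N$ be the event that (\ref{apriori-event}) holds and that
$\Delta^N(L)\le N^a$. By Proposition~\ref{apriori}, (\ref{Delta}) and Markov's inequality,
\begin{equation}\label{G}
  \mathbf P[G_N^c]\ =\ O(N^{-1}+N^{-aq}).
\end{equation}

On $G_N$, (\ref{clock}) and (\ref{separate}) give $\stT\ns{M^N_t}\le J_*N^a$. Let
$\sigma$ be the infimum of the times $t\le T$ at which $\nm{x^N_t-x_t}>\delta$, with
$\sigma:=T$ if there are none. Since $F$ is Lipschitz on the tube, it follows from
(\ref{U-eqn}), (\ref{ic}) and Lemma~\ref{linear} that, on $G_N$,
\[
  \nm{U^N_t}\ \le\ CN^a+C\int_0^t\nm{U^N_s}\,ds,\qquad0\le t\le\sigma.
\]
By Gronwall's inequality, $\nm{U^N_t}\le C_2N^a$ for $t\le\sigma$, with a constant
$C_2$. From now on, take $N$ so large that $C_2N^{a-1/2}<\delta$. Then
$\nm{x^N_\sigma-x_\sigma}<\delta$, and right continuity forces $\sigma=T$. Thus
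\begin{equation}\label{lln}
  \stT\nm{x^N_t-x_t}\ \le\ C_2N^{a-1/2}\ <\ \delta\qquad\text{on }G_N.
\end{equation}

This transfers (\ref{clock}) to the deterministic path. For all large $N$, the event
$G_N$ is not empty, and so (\ref{alpha-lip}), (\ref{clock}) and (\ref{lln}) imply that
\[
  \alpha_J(x_t)\ \le\ C_1\nu(J)^{-r_0}+K_\alpha\nu(J)^{\beta_5}C_2N^{a-1/2},\qquad t\le T.
\]
Letting $N\to\infty$, we find that
\begin{equation}\label{clock-limit}
  A_J(T)\le L_J,\qquad J\in\jj.
\end{equation}

Since $\Delta^N(L)$ is almost surely finite, (\ref{separate}) and (\ref{clock-limit})
show that the series (\ref{W-def}) converges in $\ell_*$, uniformly on $[0,T]$. Hence
$W$ has continuous paths in $\ell_*$, and its law does not depend on $N$. By
Lemma~\ref{linear} and the strong continuity of $R$, $\widetilde W$ has continuous
paths in $\ell_\mu$. The operators $R(t-s)DF(x_s)$ are uniformly bounded, by
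Lemma~\ref{taylor}, and so Picard iteration gives a unique continuous solution $Y$ of
(\ref{Y-eqn}) for each $Y_0\in\ell_\mu$.

\section{The final approximation}\label{final}

We now use (\ref{Delta}) for the second time, with
$\e_N:=\max\{TK_\alpha C_2,\sqrt L\}N^{a-1/2}$. On $G_N$, both $A^N_J(t)$ and $A_J(t)$
lie in $[0,L_J]$ for all $t\le T$, by (\ref{clock}) and (\ref{clock-limit}), and they
differ by at most $\e_N\nu(J)^{\beta_5}$, by (\ref{alpha-lip}) and (\ref{lln}).
Therefore
\begin{equation}\label{noise}
  \stT\ns{M^N_t-W_t}\ \le\ J_*\Delta^N(\e_N)\qquad\text{on }G_N.
\end{equation}
Also on $G_N$, Lemma~\ref{taylor} and (\ref{lln}) give
\[
  \nm{N^{1/2}\{F(x^N_s)-F(x_s)\}-DF(x_s)U^N_s}\ \le\ CN^{2a-1/2},\qquad s\le T.
\]
Subtract (\ref{Y-eqn}) from (\ref{U-eqn}), and bound $\widetilde M^N-\widetilde W$
using (\ref{noise}) and Lemma~\ref{linear}. On $G_N$, this yields
\[
  \nm{U^N_t-Y_t}\le C\bigl\{\nm{U^N_0-Y_0}+N^{2a-1/2}+\Delta^N(\e_N)\bigr\}
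     +C\int_0^t\nm{U^N_s-Y_s}\,ds
\]
for all $t\le T$, and Gronwall's inequality removes the integral at the cost of a
larger constant. Finally, by (\ref{Delta}) and Markov's inequality,
\[
  \mathbf P[\Delta^N(\e_N)>N^{-b}]\ \le\ CN^{bq-(1/2-a)(q/2-1)}.
\]
In view of (\ref{G}), we have established the following bound.

\begin{proposition}\label{general}
Let the assumptions of Section~\ref{assumptions} hold, and let $2<q<r_0/\kappa$,
$0<a<1/4$ and $0<b\le1/2-2a$. If $\nm{U^N_0-Y_0}=O(N^{-b})$, then, in the coupling of
Section~\ref{coupling}, $\stT\nm{U^N_t-Y_t}=O(N^{-b})$ outside an event of probability
\begin{equation}\label{prob}
  O\bigl(N^{-1}+N^{-aq}+N^{bq-(1/2-a)(q/2-1)}\bigr).
\end{equation}
\end{proposition}

A choice of the exponents now gives Theorem~6.1 of [BL2], with its end points included.

\begin{theorem}\label{main}
Let the assumptions of Section~\ref{assumptions} hold, with
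$r_0>4\kappa=4(\beta_2+\beta_3+\beta_4)+2\beta_5$. For $1/r_0<\zeta<1/(4\kappa)$, put
\begin{align*}
  b_1(\zeta)&:=\min\bigl\{\tfrac14-\zeta\kappa,\
        \tfrac12\zeta(r_0-\beta_2-2(\beta_3+\beta_4))\bigr\},\\
  b_2(\zeta)&:=\min\{\zeta r_0-1,\,1\}.
\end{align*}
If $\nm{U^N_0-Y_0}=O(N^{-b_1(\zeta)})$, then $U^N$ and $Y$ can be coupled so that
\[
  \stT\nm{U^N_t-Y_t}\ =\ O(N^{-b_1(\zeta)})
\]
outside an event of probability $O(N^{-b_2(\zeta)})$.
\end{theorem}

\begin{proof}
Since $\beta_2+2(\beta_3+\beta_4)\le2\kappa<r_0/2$, the second term in the definition
of $b_1(\zeta)$ exceeds $\zeta r_0/4>1/4$. Hence $b:=b_1(\zeta)=1/4-\zeta\kappa>0$.
As $q\uparrow r_0/\kappa$, we have $q\zeta\kappa\to\zeta r_0>1$, while
$1/q>\kappa/r_0$. We can therefore choose $q<r_0/\kappa$ such that
\[
  q\zeta\kappa>1\qquad\text{and}\qquad q\zeta\kappa+1/q\ \ge\ \zeta r_0.
\]
Take $a:=1/q$. Then $a<\zeta\kappa<1/4$, so that $q>4$ and $1/2-2a>2b$, and
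Proposition~\ref{general} applies. In (\ref{prob}), we have $aq=1$ and
\[
  bq-(1/2-a)(q/2-1)\ =\ 1-q\zeta\kappa-1/q\ \le\ 1-\zeta r_0. \qedhere
\]
\end{proof}

In Arrigoni's model, taking $r_0$ large and $\zeta=2/r_0$ gives any exponent
$b_1<1/4$, with an exceptional probability of order $O(N^{-1})$, as long as the
initial states satisfy the corresponding hypotheses. When fewer moments are
available, Proposition~\ref{general} still applies: whenever $r_0>2\kappa$, all three
exponents in (\ref{prob}) are negative if $b>0$ is small enough. For logistic growth
within the patches, a polynomial rate of convergence thus holds once $r_0>11$,
whereas the theorem of [BL2] requires $r_0>22$.

\begin{thebibliography}{99}

\bibitem{Ar} {\sc F. Arrigoni} (2003). Deterministic approximation of a stochastic
metapopulation model. {\it Adv. Appl. Probab.} {\bf 35}, 691--720.

\bibitem{Ba} {\sc A. D. Barbour} (1974). On a functional central limit theorem for
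Markov population processes. {\it Adv. Appl. Probab.} {\bf 6}, 21--39.

\bibitem{BL0} {\sc A. D. Barbour \& M. J. Luczak} (2008). Laws of large numbers for
epidemic models with countably many types. {\it Ann. Appl. Probab.} {\bf 18}, 2208--2238.

\bibitem{BL1} {\sc A. D. Barbour \& M. J. Luczak} (2012a) [BL1]. A law of large numbers
approximation for Markov population processes with countably many types.
{\it Probab. Theory Related Fields} {\bf 153}, 727--757. Results are numbered as in
arXiv:1001.0044.

\bibitem{BL2} {\sc A. D. Barbour \& M. J. Luczak} (2012b) [BL2]. Central limit
approximations for Markov population processes with countably many types.
{\it Electron. J. Probab.} {\bf 17}, no.~90, 1--16. arXiv:1201.5538.

\bibitem{EW} {\sc A. Eibeck \& W. Wagner} (2003). Stochastic interacting particle
systems and nonlinear kinetic equations. {\it Ann. Appl. Probab.} {\bf 13}, 845--889.

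\bibitem{EK} {\sc S. N. Ethier \& T. G. Kurtz} (1986). {\it Markov Processes:
Characterization and Convergence.} Wiley, New York.

\bibitem{KMT} {\sc J. Koml\'os, P. Major \& G. Tusn\'ady} (1975). An approximation of
partial sums of independent RV's, and the sample DF. I. {\it Z. Wahrsch. verw. Gebiete}
{\bf 32}, 111--131.

\bibitem{K70} {\sc T. G. Kurtz} (1970). Solutions of ordinary differential equations as
limits of pure jump Markov processes. {\it J. Appl. Probab.} {\bf 7}, 49--58.

\bibitem{K71} {\sc T. G. Kurtz} (1971). Limit theorems for sequences of jump Markov
processes approximating ordinary differential processes. {\it J. Appl. Probab.}
{\bf 8}, 344--356.

\bibitem{K78} {\sc T. G. Kurtz} (1978). Strong approximation theorems for density
dependent Markov chains. {\it Stochastic Process. Appl.} {\bf 6}, 223--240.

\bibitem{Le} {\sc R. Levins} (1969). Some demographic and genetic consequences of
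environmental heterogeneity for biological control. {\it Bull. Entomol. Soc. Amer.}
{\bf 15}, 237--240.

\bibitem{Ob} {\sc J. Ob{\l}\'oj} (2004). The Skorokhod embedding problem and its
offspring. {\it Probab. Surveys} {\bf 1}, 321--390.

\bibitem{Pr} {\sc A. Prodhomme} (2020). Strong Gaussian approximation of metastable
density-dependent Markov chains on large time scales. arXiv:2010.06861.

\bibitem{Rk} {\sc W. A. Rosenkrantz} (1967). On rates of convergence for the invariance
principle. {\it Trans. Amer. Math. Soc.} {\bf 129}, 542--552.

\bibitem{Ro} {\sc H. P. Rosenthal} (1970). On the subspaces of $L^p$ $(p>2)$ spanned by
sequences of independent random variables. {\it Israel J. Math.} {\bf 8}, 273--303.

\bibitem{Sk} {\sc A. V. Skorokhod} (1965). {\it Studies in the Theory of Random
Processes.} Addison--Wesley, Reading, MA.

\bibitem{St} {\sc V. Strassen} (1967). Almost sure behavior of sums of independent random
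variables and martingales. {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.},
Vol.~II, Part~1, 315--343.

\end{thebibliography}

\end{document}
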